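# Generalized-Ensemble Monte Carlo Method with a Guaranteed Relaxation Time on Rough Energy Landscapes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We modify the power-law weight of Hansmann and Okamoto and prove a bound on the relaxation time of the resulting Metropolis algorithm. The bound holds for every energy function with bounded forces, without assumptions on smoothness or on the number, shape and depth of the local minima. It is polynomial in the number of degrees of freedom, polylogarithmic in the inverse temperature, and linear in a normalized partition function $M$. No algorithm can improve the dependence on $M$ in the worst case. We also determine the correct exponent of the power law, and show that the weight can be found, with a guaranteed cost, when the ground-state energy is unknown.

---

A canonical simulation at low temperature needs an exponentially long time to leave a deep local minimum. Multicanonical sampling [1], $1/k$-sampling [2] and simulated tempering [3] address this by changing the ensemble and recovering canonical averages by reweighting [4]. Their weights have to be learned first. For a system with $n$ degrees of freedom, Hansmann and Okamoto [5] proposed instead the explicit weight of Tsallis type [6]

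$$
\Big(1+\beta\,\frac{E-E_{GS}}{m}\Big)^{-m},\qquad m=n, \tag{1}
$$

where $\beta=1/T$ and $E_{GS}$ is the ground-state energy. They supported it by a harmonic estimate and by simulations of a peptide. They gave no bound on the relaxation time or on the cost of estimating $E_{GS}$.

Rigorous bounds have since been obtained for tempering and annealing. Simulated tempering is polynomial in $n$ for mixtures of translates of one smooth, strongly log-concave density [7,8]. For smooth landscapes with nondegenerate wells in a fixed dimension, there are bounds polynomial in $\beta$ for annealed samplers [9] and for tempering with Metropolis updates [10], the latter of degrees 11 and 12. Rudzis [11] treats parallel tempering for general energies. His bound is a power of $\beta$ whose degree grows with the typical size of $\beta(E-E_{GS})$, which is of order $n$ for a harmonic well. For energies that are only Lipschitz, the closest result concerns optimization. Bachoc, Cesari and Gerchinovitz [12] bound the cost of certifying a minimum by the integral of $(E-E_{GS}+\varepsilon)^{-n}$, with a prefactor exponential in $n$.

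In this Letter we show that an integral of this kind controls the relaxation of a single Metropolis chain, with a prefactor polynomial in $n$. No decomposition of the landscape into wells is needed. All results are analytical, and $C$ denotes universal constants.

Let $n\ge2$ and let $E$ be defined on $\mathbb R^n$. Our assumption is that, for some $p\in[1,2]$ and some norm $\|\cdot\|$,

$$
\big|(E(x)-E_{GS})^{1/p}-(E(y)-E_{GS})^{1/p}\big|\le\|x-y\|, \tag{2}
$$

and that there is a ground state $x_*$ with $\|x_*\|\le a$. For $p=1$, Eq. (2) says that the forces are bounded. It holds with $p=2$ and $\|x\|^2=x\cdot Hx/2$ whenever $\nabla^2E\le H$ for a positive definite $H$, because then $\nabla E\cdot H^{-1}\nabla E\le2(E-E_{GS})$. Functions of torsion angles are included by periodic extension.

We write $|x|$ for the Euclidean norm and choose the unit of length so that $|x|/\kappa\le\|x\|\le|x|$. Thus $\kappa=1$ in the isotropic case. Let $B$ be the unit ball of $\|\cdot\|$. Volumes and integrals are normalized so that $\operatorname{vol}B=1$.

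Given a reference energy $E_0\le E_{GS}$, put

$$
m=\frac np,\qquad u(x)=\max\big\{E(x)-E_0,\ (\|x\|-a)_+^p\big\}.
$$

The second entry is a soft wall, which has no effect in $aB$. We propose the weight $w(x)=W(u(x))$, where

$$
W(u)=\max_{0<b\le\beta}\Big(\frac{eb}{m}\Big)^me^{-bu}=
\begin{cases}(e\beta/m)^m\,e^{-\beta u},&u\le mT,\\ u^{-m},&u\ge mT.\end{cases} \tag{3}
$$

For $p=1$ and $E_0=E_{GS}-nT$ this is proportional to Eq. (1) in $aB$. Boltzmann weights that are flattened above a threshold also occur in landscape modification [13]. What matters here is the choice of $m$ and $E_0$.

Set $A=na$ and $R=2n^2A$. Throughout we take $mT\le A^p$ and $E_0\ge E(0)-A^p$. The simulation runs in $\Omega=\{|x|\le\kappa R\}$, so that $RB\subset\Omega\subset\kappa RB$. Let

$$
K=\big\lceil\log_2(\kappa R/T^{1/p})\big\rceil+3,\qquad \delta_j=2^{-j}\kappa R/n\quad(0\le j<K).
$$

In one step the configuration $x$ is left unchanged with probability $1/2$. Otherwise we pick $j$ uniformly and propose $y$ uniformly in the Euclidean ball of radius $\delta_j$ around $x$. Proposals outside $\Omega$ are rejected, and the others are accepted with probability $\min\{1,w(y)/w(x)\}$. (For earlier use of mixed short and long proposals, see Ref. [14].) A step costs at most one energy evaluation.

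For $\Lambda\subset\Omega$ define

$$
\Phi_b(\Lambda)=\frac{b^m}{\Gamma(m+1)}\int_\Lambda e^{-bu}\,dx,\qquad
M=\sup_{0<b\le\beta}\Phi_b(\Omega)\Big|_{E_0=E_{GS}}. \tag{4}
$$

The prefactor is the inverse partition function of the single well $\|x\|^p$, the steepest well that Eq. (2) allows. Hence $M$ measures the size of the landscape in units of one such well.

Write $\Delta=E_{GS}-E_0$. Then $\Delta\le u(x)\le\Delta+\|x-x_*\|^p$. Since the median of a gamma distribution lies below its mean [15], we obtain

$$
\tfrac12e^{-b\Delta}\le\Phi_b(\Lambda)\le b^m(\kappa R)^n e^{-b\Delta}, \tag{5}
$$

where the left inequality requires $\Lambda\supset x_*+(m/b)^{1/p}B$. In particular $M\ge1/2$.

**Theorem 1.** *Let $N=\int_\Omega w\,dx$ and $\tau=C_0\kappa^2n^2K^2(N+nK)$, with a suitable universal constant $C_0$.*

*(a) The spectral gap of the chain is at least $1/\tau$, and*

$$
\tau\le C\kappa^2n^3K^3M. \tag{6}
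$$

*(b) Let $0<b\le\beta$, let $\Lambda\subset aB$ have positive volume, and let $|O|\le1$. Let $\langle O\rangle_b$ be the canonical average on $\Lambda$ at inverse temperature $b$. Its reweighted estimate $\hat O$ from a stationary run of $L$ steps satisfies*

$$
\mathbb E\big(\hat O-\langle O\rangle_b\big)^2\le\frac{C\tau}{L}\Big(1+\frac{\sqrt n}{\Phi_b(\Lambda)}\Big). \tag{7}
$$

Here $\hat O$ is the average of $O$ over the run with weights $1_\Lambda e^{-bE}/w$. It may be given any value in $[-1,1]$ if the run misses $\Lambda$.

The proof rests on the length $r(x)=w(x)^{-1/n}$. The function $v=u^{1/p}$ is 1-Lipschitz for $\|\cdot\|$, by Eq. (2) and because $\sigma\mapsto(\sigma^p+\Delta)^{1/p}$ has slope at most one. Put $v_T=(mT)^{1/p}$. Equation (3) gives $r=v$ for $v\ge v_T$, and $r=v_T\exp\{[(v/v_T)^p-1]/p\}$ for $v\le v_T$. This function of $v$ has slope between 0 and 1. Therefore $\max(v,v_T/e)\le r\le\max(v,v_T)$, so $r(0)\le A$, and

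$$
|r(x)-r(y)|\le\|x-y\|,\qquad \big|r(x)-\|x\|\big|\le A,\qquad r\ge\epsilon:=2^{1-K}\kappa R. \tag{8}
$$

Let $\mu=w\,dx/N$ be the stationary distribution, and let $q_j$ be the density of a proposed displacement with radius $\delta_j$. The Dirichlet form of the chain is $\mathcal E(f)=\mathcal D(f)/N$, where

$$
\mathcal D(f)=\frac1{4K}\sum_j\iint_{\Omega\times\Omega}q_j(y-x)\min\{w(x),w(y)\}\,(f(x)-f(y))^2\,dx\,dy .
$$

**Lemma.** *Let $Q=C_0\kappa^2n^2K^2$. For every $f\in L^2(\Omega)$ there is a number $c$ such that, whenever $r\le t$ on a measurable set $S\subset\Omega$,*

$$
\int_S(f-c)^2dx\le Q\,\big[\operatorname{vol}S+\min(t,\kappa R)^n\big]\,\mathcal D(f). \tag{9}
$$

We use the method of paths [16], with paths supplied by the following theorem of McCann [17]. If $S_0$ and $S_1$ are bounded sets of positive volume, uniform points $X\in S_0$ and $Y\in S_1$ can be coupled so that, for every $\xi\in[0,1]$, the point $(1-\xi)X+\xi Y$ has density at most

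$$
\big[(1-\xi)(\operatorname{vol}S_0)^{1/n}+\xi(\operatorname{vol}S_1)^{1/n}\big]^{-n}. \tag{10}
$$

The idea is to expand $S$ into a large ball. By Eq. (10) its density decays like the power $-n$ of the distance travelled. By Eq. (8) the weight cannot decay faster, whatever barriers lie on the way.

*Proof of the Lemma.* We begin with a single displacement. For $s\in[\epsilon,\kappa R]$ choose $j=j(s)$ with $s/(2n)<\delta_j\le s/n$, and define

$$
\Omega_s=\{x\in\Omega:r(x)\le(1+5/n)s\},
$$

$$
D_s(x)=\int_\Omega q_{j}(y-x)(f(y)-f(x))^2dy,\qquad G_s=s^{-n}\int_{\Omega_s}D_s\,dx .
$$

For a Euclidean ball of radius $\delta=\delta_j$, the area of a central section divided by the volume is at most $\sqrt n/(2\delta)$. This has two consequences.

First, at least $1/4$ of the proposal ball around any $x\in\Omega$ lies in $\Omega$. Indeed, $x+z\in\Omega$ if $|z|\le\delta$ and the component of $z$ along $x$ is at most $-\delta^2/(2\kappa R)$. These $z$ form a fraction at least $1/2-1/(4\sqrt n)$ of the ball.

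Second, shifting the ball by at most $s/(8n^{3/2})$ uncovers at most $1/8$ of it.

Thus two points $x,x'\in\Omega$ within that distance share at least $1/8$ of their proposal balls inside $\Omega$. Averaging over the common part gives $(f(x)-f(x'))^2\le16[D_s(x)+D_s(x')]$. It follows that if random points $X,X'\in\Omega_s$ have densities at most $\lambda s^{-n}$, and $|X-X'|\le s/(8n^{3/2})$, then

$$
\mathbb E(f(X)-f(X'))^2\le32\lambda G_s. \tag{11}
$$

Next we sum over scales. Let $\gamma=1/(32\kappa n^{3/2})$, and take the grid of numbers $\kappa R(1+\gamma)^{-k}$ in $[\epsilon,\kappa R]$. It has at most $CK/\gamma$ points. A pair $(x,y)$ contributes to $G_s$ only if $r(x),r(y)\le(1+6/n)s$, and then $s^{-n}\le e^6\min\{w(x),w(y)\}$. Summing the geometric series in $s^{-n}$ for fixed $x,y,j$ gives

$$
\sum_{s\ \text{in the grid}}G_s\le\frac{CK}{n\gamma}\,\mathcal D(f). \tag{12}
$$

The interval $[R/2,R]$ contains at least $1/(2\gamma)$ grid points. One of them, $\rho$, therefore has $G_\rho\le CK\mathcal D(f)/n$.

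We now control $f$ on the ball $\rho B\subset\Omega_\rho$, by a Cheeger-type argument. Let $c$ be a median of $f$ on this ball, and set

$$
V=\rho^{-n}\int_{\rho B}(f-c)^2dx,\qquad h=(f-c)|f-c|.
$$

Split the ball into two halves of equal volume, with $f\ge c$ on the first and $f\le c$ on the second. Couple them as in Eq. (10), and cut the interpolation into $J=\lceil16\kappa n^{3/2}\rceil$ equal steps. All intermediate points lie in $\rho B$ and have density at most $2\rho^{-n}$, so Eq. (11) applies to each step with $\lambda=2$. The mean of $h$ changes by $2V$ in total. Also

$$
|h(x)-h(x')|\le\big(|f(x)-c|+|f(x')-c|\big)\,|f(x)-f(x')|.
$$

The Cauchy–Schwarz inequality now gives $2V\le J\cdot2\sqrt{2V}\sqrt{64G_\rho}$, that is,

$$
V\le128J^2G_\rho\le C\kappa^2n^2K\,\mathcal D(f). \tag{13}
$$

It remains to connect $S$ to $\rho B$. We may assume $\operatorname{vol}S>0$. Let $X$ be uniform on $S$. We construct a grid point $t_1$ with $t_1^n\le C\min(t,\kappa R)^n$, and a random path $X_s$, for $s$ between $t_1$ and $\rho$, with these properties:

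(i) $X_{t_1}=X$, $X_\rho\in\rho B$, and $X_s\in\Omega_s$;

(ii) $\|dX_s/ds\|\le1+5/n$;

(iii) $X_s$ has density at most $\lambda s^{-n}$, where $\lambda=\max(1,t_1^n/\operatorname{vol}S)$.

Suppose first that $t\le nA/2$. Let $t_1\le nA$ be the least grid point not below $t$. Couple $X$ to a uniform $Y\in\rho B$ as in Eq. (10), and put $X_s=(1-\xi)X+\xi Y$ for $s=(1-\xi)t_1+\xi\rho$. Equation (10) gives (iii). Since $\|X\|\le t_1+A$ and $\rho\ge n^2A$, the speed is at most

$$
\frac{\rho+t_1+A}{\rho-t_1}\le\frac{n^2+n+1}{n^2-n}\le1+\frac5n .
$$

Hence $r(X_s)\le t_1+(1+5/n)(s-t_1)$. Together with the convexity of $\Omega$, this gives (i).

Suppose next that $t>nA/2$. Let $t_1$ be the least grid point not below $\min(t+A,\kappa R)$. Then $S\subset t_1B$. Put $X_s=sX/t_1$, for which (ii) and (iii) are immediate. This point lies in $sB$. It lies in $\Omega$ because either $s\le t_1$ or $s\le\rho\le R$. Finally $s\ge nA/2$, so $r(X_s)\le s+A\le(1+2/n)s$.

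In both cases, consider neighboring grid points $s'<s$ on the path. We have $|X_s-X_{s'}|\le\frac72\kappa\gamma s\le s/(8n^{3/2})$. Both points lie in $\Omega_s$ and have density at most $2\lambda s^{-n}$. Equations (11) and (12) and the Cauchy–Schwarz inequality yield

$$
\mathbb E(f(X)-f(X_\rho))^2\le\frac{CK}{\gamma}\cdot\frac{\lambda K}{n\gamma}\,\mathcal D(f)\le C\lambda\kappa^2n^2K^2\,\mathcal D(f).
$$

Moreover $\mathbb E(f(X_\rho)-c)^2\le\lambda V$. Combining these with Eq. (13) and multiplying by $\operatorname{vol}S$ proves Eq. (9). ∎

*Proof of Theorem 1.* We have $w=\int_\epsilon^\infty nt^{-n-1}1_{\{r\le t\}}dt$. Integrating Eq. (9) in the same way gives

$$
\int_\Omega(f-c)^2w\,dx\le Q\,[N+n\ln(\kappa R/\epsilon)+1]\,\mathcal D(f)\le\tau\,\mathcal D(f). \tag{14}
$$

This is the bound on the gap.

Since $N$ increases with $E_0$, it suffices to prove Eq. (6) for $E_0=E_{GS}$. We use the bound on the gamma median for $u\ge mT$, and $\Gamma(m+1)\le e\sqrt m\,(m/e)^m$ for $u\le mT$. They give

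$$
W(u)\le\frac{2}{\Gamma(m)}\int_0^\beta b^{m-1}e^{-bu}db+\frac{e\sqrt m\,\beta^m}{\Gamma(m+1)}e^{-\beta u}.
$$

Integrate over $\Omega$, and use the upper bound in Eq. (5) for $b\le(\kappa R)^{-p}$. The result is

$$
N\le2+2nKM+e\sqrt m\,M\le CnKM, \tag{15}
$$

which completes (a).

For (b), take any $\Lambda\subset\Omega$ and put

$$
\phi=\frac{b^m}{\Gamma(m+1)}\,e^{-bu}1_\Lambda,\qquad I=\int\phi\,dx=\Phi_b(\Lambda).
$$

Write $e^{-bu}=\int_0^\infty be^{-b\ell}1_{\{u\le\ell\}}d\ell$. On $\{u\le\ell\}$ we have $r^n\le1/W(\ell)$. By Eq. (3), $1/W(\ell)=\ell^m$ for $\ell\ge mT$, and $e^{-b\ell}/W(\ell)\le(m/eb)^m$ for all $\ell$. Thus

$$
\frac{b^m}{\Gamma(m+1)}\int_0^\infty\frac{be^{-b\ell}}{W(\ell)}\,d\ell\le1+\frac{m(m/e)^m}{\Gamma(m+1)}\le2\sqrt n .
$$

The Lemma, applied to the sets $\Lambda\cap\{u\le\ell\}$, gives

$$
\int\phi\,(f-c)^2dx\le Q(I+2\sqrt n)\,\mathcal D(f). \tag{16}
$$

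Let $|\psi|\le\phi$ and $g=N\psi/w$. The mean of $g$ under $\mu$ is $\int\psi\,dx$, and

$$
\operatorname{Cov}_\mu(g,f)=\int\psi(f-c)\,dx-\int\psi\,dx\int(f-c)\,d\mu .
$$

By Eqs. (14) and (16), the square of this covariance is at most $4\tau I(I+2\sqrt n)\mathcal E(f)$. By the spectral theorem (cf. Ref. [18]), the average $\bar g$ over $L$ stationary steps satisfies

$$
\operatorname{Var}\bar g\le\frac2L\sup_f\frac{\operatorname{Cov}_\mu(g,f)^2}{\mathcal E(f)}\le\frac{8\tau}{L}\,I(I+2\sqrt n). \tag{17}
$$

Let $Y_0$ and $Y_1$ be these averages for $\psi=\phi$ and $\psi=O\phi$. Then $\hat OY_0=Y_1$, so

$$
I\big(\hat O-\langle O\rangle_b\big)=\hat O\,(I-Y_0)+\big(Y_1-I\langle O\rangle_b\big).
$$

Equation (7) follows from Eq. (17). ∎

A stationary start is not needed in practice. By Eq. (8), $\max w/\min w\le2^{nK}$ on $\Omega$. From a uniformly random configuration, $\tau(nK+\ln(1/\varepsilon))$ steps therefore bring the chain within total variation distance $\varepsilon$ of $\mu$. To obtain a canonical sample, one selects a stored configuration with probability proportional to its reweighting factor. For a stationary run, the total variation error is at most the square root of the right-hand side of Eq. (7).

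We illustrate the theorem with two examples. Both use the following consequence of Eq. (4): if $E-E_{GS}\ge\theta^p\min_{i\le k}\|x-x_i\|^p$ on $\Omega$, then $M\le k\theta^{-n}$.

For the first, take any points $x_i$ on the sphere $|x|=a$ with mutual distances at least $a/n$, and let

$$
E(x)=\min\Big\{|x|,\ \min_i\big[(1-1/n)a+|x-x_i|\big]\Big\}.
$$

Each $x_i$ is a local minimum enclosed by a barrier of height at least $a/(2n)$, and there may be exponentially many of them. Yet $E\ge(1-1/n)|x|$, so $M\le4$ with $p=1$. The relaxation time is at most $Cn^3\ln^3(na\beta)$.

For the second, let $E$ be any periodic $C^2$ energy whose ground states are nondegenerate, and take $p=2$. Nothing is assumed about its other critical points. Then $M$ stays bounded as $T\to0$, and the relaxation time is $O(\ln^3\beta)$. This should be compared with the powers of $\beta$ proved for the algorithms of Refs. [9–11].

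We now ask whether another exponent, or another algorithm, could do better.

**Theorem 2.** *Let the norm be Euclidean.*

*(a) Let $E(x)=\min(|x-z|,|x+z|)^p$ with $|z|=a=1$, so that $M\le2$. Run the same updates with the weight (1) and an exponent $m'\ne m=n/p$. Fix $n$ and let $T\to0$. If $m'<m$, the stationary probability of $\{E\le\ell T\}$ is $O(T^{m-m'})$ for each fixed $\ell$. If $m'>m$, the spectral gap is $O(T^{\min(m'-m,\,m)}\ln^2T)$.*

*(b) For every $M_0>2$ there are a temperature with $K\le C\ln(nM_0)$ and a family of energies satisfying Eq. (2), with $a=2$, $E_{GS}=0$ and $M\le M_0$, for which the following holds. Any randomized algorithm that samples the canonical distribution on $aB$ within total variation distance $1/3$, for every member of the family, needs at least $M_0/2-2$ energy evaluations in the worst case. This remains true if derivatives are supplied.*

*Proof.* (a) Write the weight as $w'=(E+m'T)^{-m'}$. The set $\{E\le\ell T\}$ has mass of order $T^{m-m'}$, and the total mass is bounded below by a positive constant. This proves the first statement.

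For the second, take $f=\operatorname{sign}(x\cdot z)$, which has variance one, and consider pairs $(x,y)$ with opposite signs. Pairs in which one point has $E\ge2^{-p}$ contribute $O(1)$ to $\mathcal D(f)$. The other pairs have $|x-y|\ge1$, where the proposal densities are bounded uniformly in $T$. They contribute at most a constant times

$$
\Big(\int_\Omega\sqrt{w'}\,dx\Big)^2=O\big((1+T^{2m-m'})\ln^2T\big).
$$

Dividing by the total mass, which is at least of order $T^{m-m'}$, gives the claim.

(b) We hide a well, as is usual in lower bounds of this type [7,12]. Let $\theta^{-n}=M_0-1$, take $z$ uniform in the unit ball, and put

$$
E_z(x)=\min\{\theta\max(|x|,1),\ |x-z|\}^p .
$$

Equation (2) holds, and $M\le\theta^{-n}+1$. Near a point $y$, the energy agrees with the background $[\theta\max(|x|,1)]^p$ unless $|z-y|\le\theta\max(|y|,1)$.

This event has probability at most $\theta^n$. That is clear for $|y|\le1$. For $|y|>1$ and $\alpha=1-\theta^2$, the event implies

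$$
|z-\alpha y|^2=(1-\alpha)|z|^2+\alpha|z-y|^2-\alpha(1-\alpha)|y|^2\le\theta^2,
$$

so again $z$ is confined to a ball of radius $\theta$. Comparing with a run on the background energy, we see that an algorithm with $k$ evaluations outputs a point within $\theta$ of $z$ with probability at most $(k+1)\theta^n$.

Now take $T=\theta^p/\ell$ with $\ell=Cn\ln(2n/\theta)$. The Boltzmann mass within distance $T^{1/p}$ of $z$ is at least $T^m/e$. The mass in $aB$ at distance greater than $\theta$ is at most $2^ne^{-\ell}$. For large $C$, the canonical probability of lying within $\theta$ of $z$ therefore exceeds $0.9$. Hence $(k+1)\theta^n>1/2$. ∎

Thus the exponent $n$ of Ref. [5] is the right one for conical wells. For two harmonic wells it gives a relaxation time at least of order $\beta^{n/2}/\ln^2\beta$, whereas Eq. (3) with $m=n/2$ gives $O(\ln^3\beta)$.

It remains to choose $E_0$. Equation (7) shows what is required: $\Phi_b(\Lambda)$ should not be small. The choice $E_0=E_{GS}-nT$ that corresponds to Eq. (1) is too low, since it gives $\Phi_\beta\le e^{-n}$ for a single cone. Hansmann and Okamoto suggested raising their reference energy until the mean energy matches its harmonic value. We raise it according to $\Phi$, and cool in stages as in the partition-function estimates of Ref. [7].

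Let $\Lambda\subset aB$ be the region of interest. Suppose that it contains $x_*+(mT_0)^{1/p}B$ for a known $T_0\ge T$. If $\Lambda$ is a period cell of a periodic energy, it suffices that a translate of $\Lambda$ contains this ball, since Eq. (5) is then unchanged.

Keep $K$ at its value for the final temperature $T$. Start with $T'=A^p/m$ and $E_0=E(0)-a^p$, which is at most $E_{GS}$ by Eq. (2). One stage of the procedure is as follows.

1. Simulate with the parameters $T'$ and $E_0$. Take $\phi$ as above with $b=1/T'$, on the region $\Lambda$ if $T'\le T_0$ and on $\Omega$ otherwise. Let $\phi_0=R^{-n}1_{\{r\le R\}}$. From the time averages form
$$
\hat N=1\big/\,\overline{\phi_0/w},\qquad\hat\Phi=\hat N\;\overline{\phi/w}.
$$
2. If $\hat\Phi<1/10$, raise $E_0$ by $T'$. Otherwise stop if $T'=T$, and replace $T'$ by $\max\{T,T'/(1+1/m)\}$ if not.

Each estimate is the median over $C\ln(nK/\eta)$ independent runs from uniform starts, where $\eta\in(0,1)$ is the allowed failure probability. A run has $CnKQ(N^++nK)$ steps, of which the first half are discarded. Here $N^+=CnK$ in the first stage, and $N^+=2e\hat N$, with $\hat N$ from the preceding stage, afterwards. Neither $E_{GS}$ nor $M$ is an input.

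**Theorem 3.** *With probability at least $1-\eta$, the procedure stops after at most*

$$
C\kappa^2n^5K^6M\ln(nK/\eta)
$$

*energy evaluations, and its output satisfies $E_0\le E_{GS}\le E_0+CnKT$, $\ N/2\le\hat N\le2N$, and $\Phi_b(\Lambda)\ge1/60$ for all $T\le1/b\le T_0$.*

*Proof.* We show by induction that $E_0\le E_{GS}$ and $N\le N^+\le CnKM$ in every stage, as long as no earlier estimate has failed. In the first stage $r\ge A/e$ and $\|x\|\le r+a\le(1+e/n)r$. Hence $N\le1+e^enK$, as required.

Consider a stage in which the hypothesis holds, and write $\Phi=\int\phi\,dx$. By Eq. (8), $\int_\Omega\phi_0\,dx$ lies between $(1-A/R)^n\ge3/4$ and $(1+A/R)^n\le4/3$. Call it $I_0$. The Lemma gives Eq. (16), and hence Eq. (17), for $\phi_0$ too.

By the thermalization bound and Chebyshev's inequality, a run satisfies

$$
\big|N\,\overline{\phi_0/w}-I_0\big|\le10^{-3},\qquad\big|N\,\overline{\phi/w}-\Phi\big|\le10^{-3}(1+\Phi)
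$$

with probability at least $3/4$. Except with probability $\eta/(CnK^2)$, the medians therefore satisfy

$$
N/2\le\hat N\le2N,\qquad|\hat\Phi-\Phi/I_0|\le(1+\Phi)/100 .
$$

If $\hat\Phi<1/10$, then $\Phi<0.15<1/(2e)$. The lower bound in Eq. (5) gives $\Delta>T'$, so the raised $E_0$ is still below $E_{GS}$. If $\hat\Phi\ge1/10$, then $\Phi\ge1/20$, and the upper bound in Eq. (5) gives $\Delta\le(nK+3)T'$.

By the first form of Eq. (3), either update multiplies $w$ pointwise by a factor between 1 and $e$. Thus the next $N^+$ bounds the next $N$. It is at most $CnKM$ by Eq. (15). This completes the induction.

To count the stages, note that $\Delta\le a^p\le mT'$ initially, and that a cooling step at most halves $T'$. Hence $\Delta\le CnKT'$ in every stage. While $T'$ stays within a factor of two, $E_0$ can therefore be raised at most $CnK$ times. There are at most $2K$ such temperature ranges and at most $CnK$ cooling steps, so there are at most $CnK^2$ stages. This gives both the failure probability and the total cost.

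Finally, let $T\le1/b\le T_0$. At some $b'\in[b,(1+1/m)b]$ the procedure found $\hat\Phi\ge1/10$ on the region $\Lambda$, and $E_0$ did not decrease afterwards. Hence $\Phi_b(\Lambda)\ge(b/b')^m\Phi_{b'}(\Lambda)\ge1/(20e)>1/60$. ∎

After this calibration and thermalization, a production run of $C\kappa^2n^{7/2}K^3M/\varepsilon^2$ steps estimates any canonical average with $|O|\le1$, at any temperature between $T$ and $T_0$, with root-mean-square error $\varepsilon$. The measured $\hat N$ bounds $\tau$, so the required length of the run is known before it starts.

The limitation of the method is the size of $M$. It is exponential in $n$ when the wells are uniformly flatter than Eq. (2) allows, and the bound can then be pessimistic for a particular system. Molecular force fields also have singular cores, which must be capped before Eq. (2) applies. Our results therefore do not conflict with the finding of Ref. [5] that $m=n$ works better than $m=n/2$ for Met-enkephalin at 50 K. We do not claim that the powers of $n$ and $K$ are optimal.

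In summary, a Boltzmann weight continued by a power law of exponent $n/p$ relaxes within $C\kappa^2n^3K^3M$ Metropolis steps on every landscape that satisfies Eq. (2). The linear dependence on $M$ is optimal among all algorithms, and any other exponent in Eq. (1) loses a power of the temperature even for two wells. The one parameter of the weight can be determined by the simulation itself, at a cost that is again linear in $M$.
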